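\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\sse}{\subseteq}

\begin{document}
\title[Shortest cycles and reconstruction]{Shortest Cycles and the Reconstruction of Simple Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple polytope is determined by its graph. Perles' conjecture would
have given a direct graph-theoretic way to recognize its facets, but it
is false. Friedman showed that the reconstruction can nevertheless be
done in polynomial time, by solving a linear program.

We show that a greedy rule suffices. Give length $1$ to every turn
(directed path with two edges), and then repeat: ``\emph{Take a shortest
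cycle, and make all its turns slightly longer}.'' However ties are
broken, and however long the rule runs, it takes only polynomially many
cycles that do not bound a $2$-face. After polynomially many steps some
consecutive choices pass through every turn exactly once, and whenever
this happens they are the $2$-faces.

This gives a reconstruction algorithm that consists of shortest path
computations with small integer weights. In fixed dimension it needs
time $O(n^4\log n)$ and space $O(n\log n)$ for $n$ vertices. It also
reconstructs arbitrary polytopes in polynomial time from their graphs
and edge-labeled vertex figures.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a simple $d$-polytope with $n$ vertices, $d\ge3$, and let
$G$ be its graph. Any two edges of $G$ with a common vertex lie on
exactly one $2$-face. Thus the $2$-faces give a system of cycles in $G$
that covers every path with two edges exactly once, and from this system
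the facets are easily computed. The graph has many other systems of
closed walks with the same covering property, so we ask:

{\it Is there a direct and efficient rule that picks the $2$-faces out
of the graph?}

Blind \& Mani \cite{BM} proved that $G$ determines the combinatorial
type of~$P$. Kalai's proof \cite{K} yields an algorithm, but it runs
through all acyclic orientations of~$G$. Perles had proposed a
description of the facets as the connected, induced, $(d-1)$-regular,
non-separating subgraphs. This was refuted by Haase \& Ziegler
\cite{HZ}, and Doolittle \cite{D} showed that for $d=4$ it does not help
to require planarity.

Joswig, Kaibel \& K\"orner \cite{JKK} and Kaibel \cite{Kb} characterized
the $2$-faces as the largest system with the covering property, and
Kaibel \cite[Sect.~6]{Kb} proposed to look for a primal-dual algorithm
that finds it. Friedman \cite{F} then obtained polynomial time in a
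different way. He showed that the linear programming relaxation of this
packing problem is exact, and that it can be solved with the ellipsoid
method; see also \cite[Sect.~4]{DNPUY}. We are not aware of a polynomial
reconstruction algorithm that does without a linear programming solver.

Here we give one. A \emph{turn} is a directed path with two edges, so
there are $M=nd(d-1)$ turns. A \emph{cycle} is a closed walk that never
backtracks and uses no edge twice in the same direction. The length of a
cycle is the sum of the lengths of its turns.

\begin{quote}
{\bf The greedy rule.} Start with length $1$ on every turn. In each
step, take a shortest cycle and multiply the lengths of its turns by
$1+\frac1{2M}$. Stop as soon as, for some $k$, the last $k$ cycles taken
pass through every turn exactly once, and output these cycles.
\end{quote}

\begin{thm}\label{thm:main}
On the graph of a simple polytope the greedy rule stops after fewer than
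$2M^4$ steps, however ties are broken. Its output is the list of the
boundaries of the $2$-faces, each in both directions.

If the rule is continued forever, then it takes each of these boundaries
infinitely often, and it takes some other cycle in fewer than $M^3$
steps altogether.
\end{thm}

We prove this in Sections \ref{sec:char}--\ref{sec:stop}. A variant with
a majority vote in place of the stopping condition needs only $O(M^3)$
shortest path computations, on integers with $O(\log M)$ bits
(Section~\ref{sec:time}). Everything works for non-simple polytopes as
well, if we are told which pairs of edges span $2$-faces. In particular,
Joswig's reconstruction theorem for arbitrary polytopes \cite{J} holds
with polynomial running time.

Our starting point, Lemma~\ref{lemma:peaks}, is the counting argument of
\cite{K,JKK,Kb}. Lengthening shortest paths by a fixed factor is the
method of Garg \& K\"onemann \cite{GK} for approximate fractional
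packing, and our potential is a form of the relative entropy used by
Freund \& Schapire~\cite{FS}. The new point is that for polytopes this
approximation method, with a fixed step size, becomes \emph{exact}: it
makes only finitely many errors, and it recognizes the correct answer
when it sees it. We do not settle the main open problem on this subject,
whether all simplicial spheres are determined by their dual graphs; see
Section~\ref{sec:remarks}.

\section{Versions of the problem}\label{sec:versions}

From now on $P$ is any $d$-polytope with $d\ge3$, not necessarily simple.

\begin{definition}
A \emph{dart} is an ordered pair $(u,v)$ of adjacent vertices. A
\emph{turn} is a triple $(u,v,w)$ with $u\ne w$ such that $uv$ and $vw$
are edges of a common $2$-face. The \emph{turn digraph} $D(P)$ has the
darts as its nodes, and for each turn $(u,v,w)$ it has an arc from
$(u,v)$ to $(v,w)$.

A \emph{cycle} is a directed cycle of $D(P)$ without repeated nodes; we
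identify it with its set of turns. It is \emph{facial} if it runs once
around the boundary of a $2$-face.
\end{definition}

For a simple polytope, $D(P)$ can be read off the graph, and these
notions agree with those of the introduction. In general, $D(P)$ is
given by the graph of $P$ together with the graphs of its vertex
figures. Our problem is to find the facial cycles in $D(P)$.

Let $M$ be the number of turns and $m$ the number of facial cycles. We
will use the following facts.
\begin{itemize}
\item The two edges of a turn span the plane of their $2$-face, so this
  $2$-face is unique. Hence the facial cycles partition the set of turns.
\item Every cycle has at least three turns. Thus $m\le M/3$. Since there
  are at least four $2$-faces, $M\ge24$.
\item Every edge lies in at least two $2$-faces. Thus there are at most
  $M/2$ darts, and every cycle has at most $M/2$ turns.
\end{itemize}

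\begin{definition}
A \emph{length function} $\ell$ assigns a positive number to every turn.
For a set $C$ of turns we put $\ell(C):=\sum_{c\in C}\ell(c)$. The
\emph{girth} $g(\ell)$ is the smallest length of a cycle. We fix
\[
\eps:=\frac1{2M},\qquad q:=1+\eps.
\]
To \emph{lengthen} a cycle is to multiply the length of each of its
turns by~$q$.
\end{definition}

\section{A characterization of the $2$-faces}\label{sec:char}

Convexity enters through the following lemma. It restates, for one turn
at a time, the argument in the proof of the main theorem of~\cite{Kb}.

\begin{lemma}\label{lemma:peaks}
For every turn $c$ there is a set $S_c$ of turns with $c\in S_c$ such that
\begin{enumerate}
\item[(1)] every facial cycle contains exactly one turn of $S_c$,
\item[(2)] every cycle contains at least one turn of $S_c$, and
\item[(3)] every non-facial cycle through $c$ contains at least two turns
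of $S_c$.
\end{enumerate}
In particular, $|S_c|=m$.
\end{lemma}

\begin{proof}
Let $c=(u,v,w)$ lie on the $2$-face $Q$. Take a linear function that is
minimized on $P$ exactly at~$Q$. Add a small multiple of a generic
linear function that is maximized on $Q$ at~$v$. The result is a linear
function $\varphi$, with distinct values on the vertices of~$P$, such
that the vertices $x$ with $\varphi(x)\le\varphi(v)$ are exactly those
of~$Q$. Let $S_c$ be the set of \emph{peaks}, that is, of the turns
$(x,y,z)$ with $\varphi(y)>\varphi(x)$ and $\varphi(y)>\varphi(z)$. Then
$c\in S_c$.

On the boundary of a convex polygon $\varphi$ has only one local
maximum, which gives~(1). A closed walk has a peak wherever it visits
its highest vertex, which gives~(2).

For (3), assume that $c$ is the only peak of a cycle~$C$. Then $v$ is
the highest vertex of~$C$, so all vertices of $C$ lie in~$Q$. Since $Q$
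is a face, all edges of $C$ are edges of~$Q$. The walk does not
backtrack and does not repeat a dart, so it runs exactly once
around~$Q$.
\end{proof}

This gives a metric substitute for Perles' criterion. It is a version,
with some room for error, of the linear programming duality in~\cite{F}.

\begin{prop}\label{prop:char}
There is a length function with values in $\{1,\ldots,M\}$ whose
shortest cycles are exactly the facial cycles.

Conversely, let $\ell$ be any length function, and let $C_1,\ldots,C_k$
be cycles that partition the set of turns. If $\ell(C_i)\le q\,g(\ell)$
for all~$i$, then $C_1,\ldots,C_k$ are the facial cycles.
\end{prop}

\begin{proof}
For the first part, let $\ell(s)$ be the number of turns $c$ with
$s\in S_c$. By Lemma~\ref{lemma:peaks}, every facial cycle has
length~$M$, and every other cycle $C$ has length at least $M+|C|$.

For the second part, we sum the lengths of all turns in two ways, along
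the facial cycles and along the~$C_i$. This yields
$m\,g(\ell)\le k\,q\,g(\ell)$. Hence $k\ge m/q>m-m\eps>m-1$, so
$k\ge m$. If some $C_i$ were not facial, then for $c\in C_i$
properties (2) and (3) would give $m=|S_c|\ge k+1$.
\end{proof}

\section{The potential}\label{sec:potential}

We now bound the number of errors. To leave room for rounding in
Section~\ref{sec:time}, we allow cycles that are only nearly shortest.

\begin{definition}
A \emph{run} starts with $\ell\equiv1$ and consists of finitely or
infinitely many \emph{steps}. In each step a cycle $C$ with
$\ell(C)\le q^2g(\ell)$ is lengthened. The step is \emph{wrong} if $C$
is not facial.
\end{definition}

\begin{thm}\label{thm:errors}
Every run has fewer than $M^3$ wrong steps, and every turn is lengthened
in fewer than $3M^2$ of them.
\end{thm}

\begin{proof}
It suffices to consider a finite run. Let $W$ be its number of wrong
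steps, and let $W_c$ be the number of those whose cycle contains the
turn~$c$. For each turn $c$ we define
\[
\Phi_c(\ell)\ :=\ \sum_{F}\log_q\ell(F)\ -\ \sum_{s\in S_c}\log_q\ell(s),
\]
where $F$ ranges over the facial cycles. By Lemma~\ref{lemma:peaks}(1)
the terms come in pairs $s\in F$, with $\ell(s)\le\ell(F)$. Thus
$\Phi_c\ge0$ at all times. We will use that
$\ln q\ge\eps/q=1/(2M+1)$.
\medskip

\noindent{\em Claim 1. }
At the start, $\Phi_c<M^2$.
\smallskip

The second sum vanishes for $\ell\equiv1$. Since $\ln x\le x/e$ and
$\sum_F|F|=M$, the first sum is at most $M(2M+1)/e<M^2$.
\medskip

\noindent{\em Claim 2. }
Lengthening a facial cycle does not change $\Phi_c$.
\smallskip

The facial cycles are disjoint, and each contains exactly one turn
of~$S_c$. So both sums grow by exactly~$1$.
\medskip

\noindent{\em Claim 3. }
If a wrong step lengthens the cycle $C$, then the change in $\Phi_c$ is
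at most $2/M$. If $c\in C$, then it is at most $2/M-1$.
\smallskip

The length of a facial cycle $F$ grows by $\eps\,\ell(C\cap F)$, and
$\ell(F)\ge g(\ell)$. So the first sum grows by
\[
\frac1{\ln q}\sum_F\ln\Big(1+\eps\,\frac{\ell(C\cap F)}{\ell(F)}\Big)
\ \le\ \frac{\eps}{\ln q}\cdot\frac{\ell(C)}{g(\ell)}
\ \le\ q^3\ \le\ 1+4\eps\ =\ 1+\frac2M.
\]
The second sum grows by $|C\cap S_c|$. By Lemma~\ref{lemma:peaks} this
is at least $1$, and it is at least $2$ if $c\in C$.
\medskip

Since $\Phi_c\ge0$ at the end of the run, the three claims yield
\begin{equation}\label{eq:Wc}
W_c\ <\ M^2+\frac{2W}M\qquad\text{for every turn }c.
\end{equation}
Now we sum over the $M$ turns. Every cycle has at least three turns, so
\[
3W\ \le\ \sum_cW_c\ <\ M^3+2W.
\]
Hence $W<M^3$, and then \eqref{eq:Wc} gives $W_c<3M^2$.
\end{proof}

It is Claim~2 that makes the bound independent of the duration of the
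run: the error term $2/M$ is paid only in wrong steps. As a consequence,
no facial cycle can be neglected.

\begin{cor}\label{cor:often}
If a run has reached girth at least $q^T$, then every facial cycle has
been lengthened more than $T-4M^2$ times.
\end{cor}

\begin{proof}
Assume that the facial cycle $F$ has been lengthened $p$ times. Each
turn $c\in F$ then has length $q^{p+W_c}<q^{p+3M^2}$. From
$q^{2M}\ge2$ we get $q^{M^2}\ge2^{M/2}\ge M$, and so
\[
q^T\ \le\ \ell(F)\ <\ M\,q^{p+3M^2}\ \le\ q^{p+4M^2}.\qedhere
\]
\end{proof}

\section{Stopping}\label{sec:stop}

We can now prove Theorem~\ref{thm:main}, for the turn digraph of an
arbitrary polytope.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i.) First we check that the output is correct whenever the rule stops.
Let $C_1,\ldots,C_k$ be consecutive choices that partition the set of
turns, and let $\ell$ be the length function just before $C_1$ is
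lengthened. Then $\ell(C_1)=g(\ell)$. The cycles are disjoint. So at the
moment when $C_i$ is chosen, for $i>1$, its length is still $\ell(C_i)$,
while $C_1$ has length $q\,g(\ell)$. Since $C_i$ is a shortest cycle at
that moment, $\ell(C_i)\le q\,g(\ell)$. By Proposition~\ref{prop:char},
$C_1,\ldots,C_k$ are the facial cycles.

(ii.) Now ignore the stopping condition. We get an infinite run, which
has fewer than $M^3$ wrong steps by Theorem~\ref{thm:errors}. For
$t\ge0$, let \emph{phase} $t$ consist of the steps that begin with
$q^t\le g(\ell)<q^{t+1}$. The girth never decreases, so each phase is a
(possibly empty) sequence of consecutive steps.

A cycle that is taken in phase $t$ has length at least $q^{t+1}$
afterwards, so it is not taken again in this phase. Hence the phases
$0,\ldots,T-1$ together have fewer than $M^3+Tm$ steps, and after them
the girth is at least~$q^T$. By Corollary~\ref{cor:often}, each facial
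cycle is missing from fewer than $4M^2$ of these $T$ phases. As $T$ is
arbitrary, it is taken infinitely often.

(iii.) Finally, put $T=3M^3$. Among the first $T$ phases, fewer than
$4M^2m\le\frac43M^3$ miss some facial cycle, and fewer than $M^3$
contain a wrong step. So there is a phase in which every facial cycle is
taken exactly once, and nothing else. The stopping condition holds at
the end of this phase, if not earlier. By then fewer than
$M^3+Tm\le M^3+M^4<2M^4$ steps have been made.
\end{proof}

The function $\ell$ in part (i.) is a certificate for the output, which
can be checked with one girth computation. Thus the greedy rule is a
primal-dual algorithm, with length functions in place of the acyclic
orientations suggested in~\cite{Kb}.

\section{Running time}\label{sec:time}

There is no need to wait for a phase without errors, nor to compute with
exact lengths. The following version works in rounds, as in Fleischer's
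flow algorithm \cite{Fl}. We count operations on words of $O(\log M)$
bits.

\begin{thm}\label{thm:time}
The $2$-faces of $P$ can be found from $D(P)$ with fewer than $6M^3$
single-source shortest path computations in $D(P)$, with weights in
$\{0,1,\ldots,M^2\}$. This takes time $O(M^4\log M)$ and space
$O(M\log M)$.
\end{thm}

\begin{proof}
We keep a counter $k(c)$ for each turn, initially $0$, which represents
the length $\ell(c)=q^{k(c)}$. In round $t=1,\ldots,7M^2$ the
\emph{weight} of $c$ is $\lfloor M^2q^{k(c)-t}\rfloor$, and a cycle is
\emph{light} if its total weight is less than~$M^2$. In each round we go
through the darts once. For each dart we compute a cycle of least weight
through it by Dijkstra's algorithm. If this cycle is light, we increase
its counters by $1$ and repeat; otherwise we pass to the next dart.

Whenever a cycle is lengthened, each of its turns $c$ records a
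\emph{vote} for the turn that follows $c$ on this cycle.
\medskip

\noindent{\em Claim 1. } This procedure is a run.
\smallskip

Weights do not decrease during a round, so at the end of round $t$ there
is no light cycle. As the weights are rounded down, this implies
$g(\ell)\ge q^t$. The same inequality holds at the start, with $t=0$.
Thus $g(\ell)\ge q^{t-1}$ throughout round~$t$. A light cycle $C$ in this
round satisfies $M^2q^{-t}\ell(C)<M^2+|C|\le M^2+M/2=qM^2$. Hence
$\ell(C)<q^{t+1}\le q^2g(\ell)$.
\medskip

\noindent{\em Claim 2. } For every turn $c$, more than half of its votes
go to its successor on its facial cycle.
\smallskip

The final girth is at least $q^{7M^2}$. By Corollary~\ref{cor:often},
the facial cycle through $c$ has been lengthened more than $3M^2$ times.
By Theorem~\ref{thm:errors}, all other cycles together have cast fewer
than $3M^2$ votes at~$c$.
\medskip

So the majority votes give the facial cycles. The algorithm of Boyer \&
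Moore \cite{BoMo} finds the winner of a sequence of votes with a strict
majority in one pass, storing only one candidate and one counter.

It remains to count. A turn on a light cycle has $k(c)<t$, so
$k(c)\le t$ holds throughout round~$t$. Thus the weights are at
most~$M^2$, and the counters finally sum to at most $7M^3$. Hence at
most $\frac73M^3$ searches find a light cycle. The other searches are
one per dart and round, at most $\frac72M^3$ in all. Each search takes
time $O(M\log M)$.

The weights are read from a table of the numbers
$\lfloor M^2q^{-j}\rfloor$, which vanish for $j>4M\log_2M$. Each entry
is the integer quotient of $M^2(2M)^j$ by $(2M+1)^j$, and these numbers
occupy $O(M\log M)$ words. So the table can be computed within the
stated bounds.
\end{proof}

Finally, we pass from the $2$-faces to the facets. For simple polytopes
this step is known \cite{JKK,Kb}. In general we use the
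\emph{edge-labeled vertex figures} of Joswig \cite{J}. For each vertex
$v$ we are given a list that has one entry for each facet through~$v$,
namely the set of edges at $v$ that lie in this facet. We are not told
which entries at different vertices belong to the same facet. For a
simple polytope the list consists of all sets of $d-1$ edges at~$v$.

\begin{cor}\label{cor:facets}
The vertex-facet incidences of any polytope can be computed from its
graph and its edge-labeled vertex figures in polynomial time, without
linear programming. For simple polytopes the graph suffices, and in
fixed dimension the time is $O(n^4\log n)$.
\end{cor}

\begin{proof}
Two edges at $v$ span a $2$-face if and only if no third edge at $v$
lies in all the entries that contain both. So we can compute $D(P)$, and
then the $2$-faces by Theorem~\ref{thm:time}.

A facet $K$ through an edge $uv$ is determined by the set of $2$-faces
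$Q$ with $uv\subset Q\sse K$, since it is the smallest face that contains
all of them. A $2$-face $Q$ through $uv$ lies in $K$ if and only if its
second edge at $u$ does, and also if and only if its second edge at $v$
does. Hence we can match the entries at $u$ that contain $uv$ with the
entries at $v$ that belong to the same facets. The graph of a facet is
connected, so the equivalence classes of entries generated by these
matchings are the facets.

For simple polytopes of fixed dimension we have $M=O(n)$, and the last
step takes linear time.
\end{proof}

\section{Remarks}\label{sec:remarks}

Some hypothesis on the complex is needed. The dual graph of the
$6$-vertex projective plane is the Petersen graph. Its twelve pentagons
split into two systems of shortest cycles, each of which covers every
path with two edges exactly once. So Proposition~\ref{prop:char} fails
there. For simplicial spheres the reconstruction problem is open; see
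\cite{CD} and, for the shellable case, \cite{Y}. Does the dual graph of
every simplicial sphere have a length function on its turns whose
shortest cycles are exactly the cycles around the faces of codimension
two?

We have no reason to believe that the exponents in
Theorems~\ref{thm:main} and~\ref{thm:time} are optimal. Can a simple
$4$-polytope be reconstructed from its graph in nearly linear time?

\newcommand\reference[3]{{\sc #1\ \it #2\ \rm#3}}

\end{document}
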